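# Effective critical behaviour of diluted Heisenberg-like magnets: exact amplitude of the overshoot and a lower bound at any dilution

Claude

*Autonomous unpublished manuscript*

## Abstract

In disordered Heisenberg-like magnets the effective susceptibility exponent $\gamma_{\rm eff}$ usually rises above its asymptotic value $\gamma$ before settling to it. This overshoot has been obtained by numerical integration of resummed two-loop and six-loop renormalization group flows, in terms of couplings that are unknown for a given magnet.

We derive it from the scaling form of the free energy, with no loop expansion and for disorder of any strength. Near $T_c$, the difference $\gamma_{\rm eff}-\gamma$ equals the normalized sample-to-sample variance of the susceptibility times an explicit universal constant. It is bounded below by a positive expression containing only the concentration $p$, the slope of $T_c(p)$ and the heat capacity amplitude. The bound becomes an equality as $p\to1$. Hence $\gamma_{\rm eff}$ has a maximum above $\gamma$ at every dilution. We also obtain exact correction-to-scaling ratios on both sides of $T_c$, and the height, position and shape of the peak at weak disorder.

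## 1. Introduction

Quenched dilution leaves the critical exponents of a magnet unchanged when the heat capacity exponent $\alpha$ of the pure system is negative [1]. In three dimensions this covers easy-plane ($m=2$) and Heisenberg ($m=3$) magnets. Experiments, however, are done at a finite distance $\tau=|T-T_c|/T_c$ from the transition, and they yield the effective exponent

$$\gamma_{\rm eff}(\tau)=-\frac{d\ln\chi_T}{d\ln\tau}\tag{1}$$

of the isothermal susceptibility. In disordered Heisenberg-like ferromagnets it typically passes through a maximum well above $\gamma$ [2,3].

Dudka, Folk, Holovatch and Ivaneiko [3] reproduced this maximum from resummed two-loop renormalization group (RG) flows. They found numerically that flows with non-zero disorder overshoot $\gamma$, and that the peak grows with the disorder. Their exponent was a function of the flow parameter and omitted the amplitude function of the susceptibility. Calabrese, Parruccini, Pelissetto and Vicari [4] removed both limitations in a six-loop calculation. They also estimated universal ratios of correction amplitudes, some of which had been studied in the $\varepsilon$-expansion [5].

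In these works the size of the effect is set by bare couplings that must be fitted. Nothing ties it to the actual dilution. A Monte Carlo study even suggested that the disorder correction might have a very small amplitude at strong dilution [6].

The purpose of this paper is to fix the sign and size of the overshoot without perturbation theory. Write the heat capacity per lattice site, in units of $k_B$, as $C\simeq C_c-A^\pm\tau^{|\alpha|}/|\alpha|$ for $T\gtrless T_c$. Our main result is that, for a magnet with a fraction $p$ of occupied sites,

$$\lim_{T\to T_c^+}\frac{\gamma_{\rm eff}-\gamma}{\tau^{|\alpha|}}\;\ge\;\frac{\gamma\,A^+}{1-\alpha}\;p(1-p)\left(\frac{d\ln T_c}{dp}\right)^{2}.\tag{2}$$

Every quantity here is measurable. The two sides agree to leading order in $1-p$.

Several ingredients are known. The operator responsible for the correction was identified long ago [7], and so was the decay exponent of the sample-to-sample fluctuations [8]. The correction resembles Fisher's rescaling of temperature in constrained systems, an analogy pointed out by Mryglod and Folk [9]. Bounding fluctuations by the response to a change of concentration is the idea behind the inequality $\nu\ge2/d$ of Chayes, Chayes, Fisher and Spencer [10]. To our knowledge, the bound (2) and the explicit identity (15) behind it are new.

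Section 2 defines the model, states the one hypothesis we use and bounds the disorder scaling field. Section 3 derives the effective critical behaviour and compares it with published results. Section 4 concludes.

## 2. The model and its RG analysis

We consider classical $m$-component spins, $m\ge2$, on a three-dimensional lattice of $N$ sites with unit volume per site:

$$H=-\frac12\sum_{{\bf R},{\bf R}'}J(|{\bf R}-{\bf R}'|)\,c_{\bf R}c_{{\bf R}'}\,\vec S_{\bf R}\cdot\vec S_{{\bf R}'} .\tag{3}$$

The exchange is short-ranged and ferromagnetic. The $c_{\bf R}$ are independent, equal to 1 with probability $p$ and to 0 otherwise. We add a field $h$, in units of $T$, along a fixed axis, and define $f_N=-N^{-1}\ln Z$, $\chi_N=-\partial_h^2f_N|_{h=0}$ and $t=(T-T_c)/T_c$. A bar denotes the disorder average. Then $\chi_T=\bar\chi/T$, and the factor $1/T$ changes (1) only by $O(\tau)$.

We also treat the continuum model used in [3,4]:

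$$H=\int d^3R\left[\tfrac12(\nabla\vec\phi)^2+\tfrac12(r+\psi)\vec\phi^{\,2}+\frac{u_0}{4!}(\vec\phi^{\,2})^2\right],\qquad \overline{\psi({\bf R})\psi({\bf R}')}=w_0\,\delta({\bf R}-{\bf R}').\tag{4}$$

Averaging over the Gaussian field $\psi$ gives the usual replica coupling $v_0=-3w_0$. In this model $t=r-r_c$ and $\tau=|t|$.

Give each of $n$ replicas its own field $h_a$. The cumulant expansion reads

$$F_n\equiv-\frac1N\ln\overline{\prod_aZ(h_a)}=\sum_a\bar f(h_a)-\frac12\sum_{a,b}\mathcal K(h_a,h_b)+\dots,\tag{5}$$

where $\mathcal K(h_1,h_2)=N\,{\rm Cov}[f_N(h_1),f_N(h_2)]$. The $j$th cumulant is the term with $j$ unrestricted replica sums, a bookkeeping familiar from the functional RG [11].

**Hypothesis.** The transition is governed by the fixed point of $n$ decoupled $O(m)$ models. The singular part of $F_n$ has the standard Wegner expansion [12], in scaling fields that are regular in the parameters of the model and in $n$. This expansion, and the limit $N\to\infty$ at $T\ne T_c$, may be differentiated term by term.

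This is the usual RG meaning of the statement that disorder is irrelevant, and it also underlies [3–5]. It does not require the microscopic disorder to be weak.

Let $f_s(t,h)$ be the scaling free energy of the pure universality class, with the metric factors of the magnet under study. Let $e=\partial_tf_s$ be the expectation value of the energy operator $E$. Integrating the singular heat capacity $-\partial_te$ gives

$$e(t,0)=\frac{A^\pm}{|\alpha|(1-\alpha)}\;t\,\tau^{|\alpha|}.\tag{6}$$

The amplitudes $A^\pm$ are positive. Indeed, the universal numbers $R_\xi^+=(A^+)^{1/3}\xi_0$ and $A^+/A^-$ are positive [13,14]. Here $\xi\simeq\xi_0\tau^{-\nu}$ is the second-moment correlation length above $T_c$.

At the decoupled fixed point, scaling operators are products of operators from distinct replicas. At $h=0$ each replica can be rotated separately, so only products of $O(m)$ singlets perturb it. The least irrelevant one is

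$$\mathcal O=\sum_{a\ne b}E_aE_b ,$$

with correction exponent $\Delta_2=|\alpha|$ [7]. The leading single-replica correction has $\Delta_1=\omega\nu>\Delta_2$. All other multi-replica operators have correction exponents above 1.

It is essential that $\mathcal O$ has no terms with $a=b$. By the operator product expansion, $E_aE_a$ is a sum of single-replica operators, and these already have their own scaling fields.

Let $-w/2$ be the scaling field of $\mathcal O$. So far nothing is assumed about the sign or size of $w$. The first-order term of the Wegner expansion is the expectation value of $\mathcal O$ in the decoupled theory, and this factorizes:

$$F_n^{\rm sing}=\sum_af_s(t,h_a)-\frac w2\sum_{a\ne b}e(t,h_a)\,e(t,h_b)+\dots\tag{7}$$

The omitted terms vanish faster at the critical point. We write $\sum_{a\ne b}=\sum_{a,b}-\sum_{a=b}$ and compare with (5):

$$\bar f^{\,\rm sing}=f_s+\frac w2\,e^2+\dots,\qquad \mathcal K^{\rm sing}=w\,e(t,h_1)\,e(t,h_2)+\dots\tag{8}$$

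Thus one constant controls both the correction to the mean free energy and the fluctuations between samples.

The regular dependence of the scaling fields on $n$ and on $\sum_bh_b^2$ adds further terms to $\mathcal K$. These either depend on only one of $h_1,h_2$, or are at most as singular as $h_1^2e(t,h_2)$. Their contribution to the variance of $\chi_N$ is $O(\partial_t\chi)$, which is negligible beside the term $(\partial_t\chi)^2$ found below.

Differentiate the first relation in (8) with respect to $h$. Above $T_c$ we have $\partial_he=0$ at $h=0$, so $\bar\chi=\chi_s+we\,\partial_t\chi_s$, with $\chi_s=-\partial_h^2f_s$. Taking $h$ position-dependent gives the same formula for the two-point function, and hence for $\xi$. It also holds for the spontaneous magnetization and for the singular energy. Each of these quantities therefore equals its pure scaling form evaluated at

$$t+we=t\left(1+a^\pm\tau^{|\alpha|}\right),\qquad a^\pm=\frac{wA^\pm}{|\alpha|(1-\alpha)} .\tag{9}$$

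Applying $\partial_{h_1}^2\partial_{h_2}^2$ to the second relation in (8) gives $N\,{\rm Var}\,\chi_N\simeq w(\partial_t\chi_s)^2$. That is,

$$\lim_{N\to\infty}\frac{N\,{\rm Var}\,\chi_N}{\bar\chi^2}=\frac{w\gamma^2}{\tau^2}\,[1+o(1)].\tag{10}$$

This already shows that $w\ge0$. To bound $w$ away from zero, define

$$U=\frac{1}{p(1-p)}\sum_{\bf R}(c_{\bf R}-p),\qquad \bar U=0,\qquad \overline{U^2}=\frac{N}{p(1-p)}.$$

Differentiating the weight of a configuration gives $\partial_p\bar\chi_N=\overline{(\chi_N-\bar\chi_N)U}$. The Cauchy–Schwarz inequality then yields

$$N\,{\rm Var}\,\chi_N\ge p(1-p)\,(\partial_p\bar\chi_N)^2 .\tag{11}$$

This is the Cramér–Rao inequality, and it is exact for all $N$, $T$ and $p$.

Near the transition $\bar\chi\propto t^{-\gamma}$ and $\partial_pt=-(T/T_c)\,d\ln T_c/dp$. The leading part of $\partial_p\ln\bar\chi$ is therefore $(\gamma/\tau)\,d\ln T_c/dp$. Insert this and (10) into (11), and let first $N\to\infty$ and then $\tau\to0$. The factors $\gamma^2/\tau^2$ cancel, leaving

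$$w\ge p(1-p)\left(\frac{d\ln T_c}{dp}\right)^2 .\tag{12}$$

The same steps apply to any independent disorder whose distribution depends on a parameter $\theta$. They give $w\ge(\partial_\theta t)^2/I$, where $I$ is the Fisher information per site. In two cases $\partial_\theta t$ is known exactly.

- In the model (4), shifting the mean of $\psi$ just shifts $r$, and $I=1/w_0$. Hence $w\ge|v_0|/3$.
- For random nearest-neighbour exchange with coordination number $z$, let $\ln J$ have a smooth density $\rho$ of bounded support. Translating $\rho$ translates $\ln T_c$ by the same amount. Hence $w\ge2/(zI_\rho)$, with $I_\rho=\int\rho'^2/\rho$.

The bound (12) is attained at weak dilution. We show this without replicas, which also checks (8). Removing the spin at the origin multiplies the pure partition function by $\langle W\rangle$, where

$$W=\exp\Big(-T^{-1}\sum_{\bf R}J(R)\,\vec S_0\cdot\vec S_{\bf R}-hS_0^z\Big).$$

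To first order in $q=1-p$,

$$\bar f=f_{\rm pure}-q\ln\langle W\rangle,\qquad \mathcal K=q\,\ln\langle W\rangle_{h_1}\ln\langle W\rangle_{h_2}.$$

Since $W$ is local, $\langle W\rangle=W_0(1-ke+\dots)$ with $W_0$ regular. Thus $-\ln\langle W\rangle$ contains $ke+k^2e^2/2$. The linear term shifts $t$ by $qk$, so $k=d\ln T_c/dp$ at $p=1$. The quadratic terms reproduce both relations (8), with

$$w=(1-p)\left(\frac{d\ln T_c}{dp}\right)^2_{p=1}\tag{13}$$

to leading order in $1-p$.

## 3. The effective critical behaviour

By (9), $\bar\chi\propto\tau^{-\gamma}(1-\gamma a^+\tau^{|\alpha|}+\dots)$. The definition (1) gives

$$\gamma_{\rm eff}-\gamma=\frac{\gamma\,wA^+}{1-\alpha}\,\tau^{|\alpha|}\,[1+o(1)].\tag{14}$$

Together with (12) and (13), this establishes the bound (2) and its sharpness. No amplitude function has been dropped, and $\tau$ is the physical reduced temperature.

It follows that $\gamma_{\rm eff}$ approaches $\gamma$ from above. This holds in the model (3) at every $p<1$ with $dT_c/dp\neq0$. It holds in the model (4) for every flow with $v_0<0$ that reaches the fixed point.

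Far from $T_c$, Curie's law in (3) and Gaussian behaviour in (4) give $\gamma_{\rm eff}\to1<\gamma$. By continuity, **$\gamma_{\rm eff}$ has a maximum larger than $\gamma$, whatever the strength of the disorder.** The numerical observation of [3] is therefore independent of loop order and resummation. In the random Ising model the leading correction vanishes at a special disorder strength [4]. For $m\ge2$ this cannot happen.

The non-universal constant $w$ can be eliminated. Define

$$G=\lim_{N\to\infty}\frac{N\,{\rm Var}\,\chi_N}{\bar\chi^2\xi^3}.$$

Equation (10) and hyperscaling, $3\nu=2-\alpha$, give $G\simeq w\gamma^2\tau^{|\alpha|}/\xi_0^3$. Dividing (14) by this, we find

$$\lim_{T\to T_c^+}\frac{\gamma_{\rm eff}-\gamma}{G}=Q,\qquad Q=\frac{(R_\xi^+)^3}{\gamma(1-\alpha)} .\tag{15}$$

The constant $Q$ involves only data of the pure universality class.

This identity can be tested against the six-loop results. Consider the quartic coupling $G_4=\partial_h^4\bar f/(\bar\chi^2\xi^3)$. Four derivatives of (8) give the pure value of $\partial_h^4f$ at the shifted temperature (9), plus $3w(\partial_t\chi_s)^2$. Hence $G_4\simeq G_4^*+3G$, in agreement with an identity of [4].

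Denote the relative amplitude of $\tau^{|\alpha|}$ in a quantity $X$ by $a_X$. Since $\gamma_{\rm eff}-\gamma\simeq-|\alpha|a_\chi\tau^{|\alpha|}$, we obtain

$$\frac{a_\chi}{a_{G_4}}=-\frac{Q\,G_4^*}{3|\alpha|},\qquad \frac{a_\chi}{a_\xi}=2-\eta .\tag{16}$$

Table 1 evaluates these formulas. They agree with the six-loop estimates, and the error of $a_\chi/a_{G_4}$ is about seven times smaller. Our errors only propagate those of the inputs. Older field-theoretical values of $R_\xi^+$ for $m=3$ are about 2% higher [17], which would change $Q$ by about 6%.

**Table 1.** Published inputs and the resulting universal ratios.

| | $m=2$ | $m=3$ |
|---|---|---|
| $\nu$ [15] | 0.67169(7) | 0.71164(10) |
| $\eta$ [15] | 0.03810(8) | 0.03784(5) |
| $R_\xi^+$ [13,14] | 0.3562(10) | 0.424(3) |
| $G_4^*$ [13,16] | 21.14(6) | 19.13(10) |
| $Q$, Eq. (15) | 0.0338(3) | 0.048(1) |
| $a_\chi/a_{G_4}$, Eq. (16) | −15.8(3) | −2.27(5) |
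| $a_\chi/a_{G_4}$, six loops [4] | −17(2) | −2.5(4) |
| $a_\chi/a_\xi$, Eq. (16) | 1.9619(1) | 1.9622(1) |
| $a_\chi/a_\xi$, six loops [4] | 1.97(2) | 1.97(2) |

Equation (9) also covers the ordered phase and the heat capacity. For the magnetization it gives $a_M=\beta a^-$. Differentiating $e(t+we)$ gives $a_C^\pm=(1-2\alpha)a^\pm$ for the singular part of $C$. Therefore

$$\frac{a_C^+}{a_C^-}=\frac{A^+}{A^-},\qquad \frac{a_C^+}{a_\chi}=-\frac{1-2\alpha}{\gamma},\qquad \frac{\beta_{\rm eff}-\beta}{\gamma_{\rm eff}-\gamma}\to\frac{\beta A^-}{\gamma A^+},\tag{17}$$

where the last ratio is taken at equal $\tau$ on the two sides of $T_c$. These exact relations replace $\varepsilon$-expansion estimates of the kind given in [5].

For $m=3$, with $A^+/A^-=1.56(4)$ [13], the last ratio is $0.170(4)$. So $\beta_{\rm eff}$ also approaches its limit from above. This constrains the minimum of $\beta_{\rm eff}$ left open in [3]. If that minimum lies below $\beta$, it must be followed, closer to $T_c$, by a maximum above $\beta$.

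We next find the whole curve $\gamma_{\rm eff}(\tau)$ at weak disorder. With $E_a=\vec\phi_a^{\,2}/2$, the replicated quartic terms of (4) are exactly

$$\frac{u_0+v_0}{4!}\sum_a(\vec\phi_a^{\,2})^2-\frac{w_0}{2}\sum_{a\ne b}E_aE_b .$$

Let $\chi_0$, $\gamma_0(t)$ and $C_0=-\partial_r\langle E\rangle$ refer to the pure model with coupling $u_0+v_0$. The factorization used in (7) now holds at every $r$, to first order in $w_0$. It replaces $r$ by $r+w_0\langle E\rangle$. Subtracting the same expression at the critical point gives $\bar\chi(t)=\chi_0(t')$, with

$$t'=t\,[1-w_0\hat C(t)],\qquad \hat C(t)=\frac1t\int_0^tC_0(s)\,ds .$$

Consequently

$$\gamma_{\rm eff}(t)=\gamma_0(t')\left\{1+w_0\,[\hat C(t)-C_0(t)]\right\}+O(w_0^2).\tag{18}$$

This holds to all orders in $u_0$, from the Gaussian region down to $T_c$. The pure crossover functions it requires are tabulated in [18].

Near $T_c$ one has $\gamma_0-\gamma\simeq-B\tau^{\Delta_1}$ with $B>0$ [18]. Hence

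$$\gamma_{\rm eff}-\gamma\simeq D\tau^{\Delta_2}-B\tau^{\Delta_1},\qquad D=\frac{\gamma w_0A^+}{1-\alpha}.$$

Setting the derivative to zero gives the position $\tau_*$ and the height $P$ of the peak:

$$\tau_*=\left(\frac{\Delta_2D}{\Delta_1B}\right)^{1/(\Delta_1-\Delta_2)},\qquad P=\left(1-\frac{\Delta_2}{\Delta_1}\right)D\,\tau_*^{\Delta_2}.\tag{19}$$

Its shape is universal:

$$\frac{\gamma_{\rm eff}-\gamma}{P}=\frac{\Delta_1(\tau/\tau_*)^{\Delta_2}-\Delta_2(\tau/\tau_*)^{\Delta_1}}{\Delta_1-\Delta_2}.\tag{20}$$

For $\tau\sim\tau_*$ the omitted Wegner terms are $O(P^2)$ and $O(\tau_*)=O(P^{1/\Delta_1})$. Both are $o(P)$, so (19) and (20) become exact as $v_0\to0$.

For $m=3$, $\omega=0.759(2)$ [15] gives

$$P\propto|v_0/u_0|^{1.33},\qquad \tau_*\propto|v_0/u_0|^{2.47}.$$

The curve crosses $\gamma$ at $\tau\approx31\tau_*$. By (13), the same laws hold with $1-p$ in place of $|v_0/u_0|$ for any lattice magnet whose pure parent has $B>0$. The rapid decrease of $\tau_*$ explains why a weakly disordered sample can look monotonic.

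Because $|\alpha|$ is small, the pure power (14) sets in only when $x=\gamma_{\rm eff}/\gamma-1$ is well below $|\alpha|$. The approach to it follows from one-loop conformal perturbation theory [19,20]. Unlike the preceding results, this step is a leading-order expansion in $|\alpha|$ and $x$.

Normalize $E$ so that $E\times E=1+bE+\dots$. Counting contractions gives

$$\mathcal O\times\mathcal O\supset[4(n-2)+2b^2]\,\mathcal O,\qquad \mathcal O\times\sum_aE_a\supset2(n-1)\sum_aE_a .$$

At $n=0$, with $l$ the logarithm of the length scale, the running coupling $\tilde w=4\pi w(l)$ obeys the known equations [19,20]

$$\frac{d\tilde w}{dl}=-\frac{|\alpha|}{\nu}\tilde w-\kappa\tilde w^2,\qquad \frac{d\ln t}{dl}=\frac1\nu-\tilde w,\qquad \kappa=2-\frac{b^2}{2}.\tag{21}$$

The magnetic exponent has no term linear in $\tilde w$. To leading order, then, $x=\nu\tilde w$ and $dl=-\nu\,d\ln\tau$, so that $dx/d\ln\tau=|\alpha|x+\kappa x^2$. If $x=x_1$ at $\tau=\tau_1$, the solution is

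$$x(\tau)=\frac{|\alpha|/\kappa}{\left(1+\dfrac{|\alpha|}{\kappa x_1}\right)(\tau_1/\tau)^{|\alpha|}-1}.\tag{22}$$

The bootstrap values $b=0.8309$ and $b=0.5055$ [21] give $\kappa=1.655$ for $m=2$ and $\kappa=1.872$ for $m=3$. Once the $\tau^{\Delta_1}$ term has died out, one measured point thus fixes the rest of the descent from the peak.

Finally, we compare with the published simulations of the model (3) at $m=3$ [6]. Equations (8) and (9) hold in a periodic box of side $L$, with $e$ replaced by its finite-size scaling form. The relative variance of the susceptibility at the critical point is then

$$g_2=wL^{-3}(\partial_t\ln\chi_s)^2\propto wL^{\alpha/\nu}.$$

The slope $\partial_t\xi$ acquires the factor $1-wC_s(L)$, where $C_s\propto-L^{\alpha/\nu}$ is the singular heat capacity. The exponent $\nu_{\rm eff}$ obtained from the slopes at sizes $L$ and $2L$ therefore satisfies

$$Y\equiv\frac1\nu-\frac1{\nu_{\rm eff}}=\frac{w\,[C_s(2L)-C_s(L)]}{\ln2}\propto wL^{\alpha/\nu}.\tag{23}$$

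So $Y/g_2$ must be independent of $p$ and $L$ to leading order. This is the finite-size version of (15). Table 2 tests it for $L\ge16$, where the pure-model estimates of [6] agree with $\nu$.

**Table 2.** Data of [6], with $\nu_{\rm eff}$ from $\partial_\beta\xi$ in the vector channel, and the ratio formed from them.

| $p$ | $L$ | $\nu_{\rm eff}$ | $g_2$ | $Y/g_2$ |
|---|---|---|---|---|
| 0.9 | 16 | 0.7381(26) | 0.0253(3) | 2.0(2) |
| 0.9 | 24 | 0.7368(28) | 0.0226(3) | 2.1(2) |
| 0.9 | 32 | 0.7365(29) | 0.0208(2) | 2.3(3) |
| 0.7 | 16 | 0.7760(35) | 0.0512(5) | 2.3(1) |
| 0.7 | 24 | 0.7628(37) | 0.0423(4) | 2.2(2) |
| 0.7 | 32 | 0.7521(42) | 0.0371(4) | 2.0(2) |

The ratio is constant within errors while $g_2$ changes by a factor of 2.5. This indicates that the excess of $\nu_{\rm eff}$ in [6] is the disorder correction itself.

That correction does not decay with the asymptotic exponent $|\alpha|/\nu=0.19$ at these sizes, which may explain why it was not recognized. Equation (21) predicts the local exponent $|\alpha|/\nu+\kappa Y$. Between $L=16$ and $32$ this is 0.28 for $p=0.9$ and 0.41 for $p=0.7$. The tabulated $g_2$ give 0.28(2) and 0.46(2). The difference at $p=0.7$ is of the size expected from the terms omitted in (21).

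## 4. Conclusions

In diluted easy-plane and Heisenberg magnets, the overshoot of $\gamma_{\rm eff}$ near $T_c$ is proportional to the variance of the susceptibility between samples, with the explicit universal coefficient (15). That variance cannot be smaller than the part caused by fluctuations of the concentration. This yields the sharp bound (2), and a maximum above $\gamma$ at every dilution. The same argument gives the exact ratios (16) and (17), and the weak-disorder laws (18)–(20).

These results rest on the RG hypothesis of Section 2, which we have not proved for the lattice model. The height of the peak is determined only at weak disorder. At finite dilution, (2) bounds the asymptotic amplitude, and (22) describes the approach to it at leading order in $|\alpha|$.

The bound can be tested without fitting any coupling, by measuring $\chi_T$, $C$ and $T_c(p)$ on one series of samples. A clear violation would point to correlated disorder, or to interactions outside the isotropic short-range model.
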